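\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
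\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\wB}{\widehat{B}}
\newcommand{\Lo}{\otimes^{\mathbf L}}

\title[Components with finitely many orbits]{On self-injective algebras having an Auslander-Reiten component with finitely many orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a representation-infinite self-injective algebra over an algebraically closed field has an Auslander-Reiten component with finitely many orbits if and only if it is an orbit algebra of the repetitive category of a tilted algebra of Euclidean or wild type. Nothing is assumed about the homomorphisms between modules of the component. We also prove a corresponding recognition theorem for algebraic triangulated categories. As applications we obtain a numerical criterion for the absence of external short paths and answer a question of Jaworska, Malicki and Skowro\'nski.
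\end{abstract}

\maketitle

\section{Introduction and the main results}

\noindent All algebras in this paper are basic, connected and finite dimensional over an algebraically closed field $K$, and $D=\Hom_K(-,K)$. For an algebra $A$ we write $\md A$ for the category of finite dimensional right modules, $\rad_A^\infty$ for its infinite radical, $\Gamma_A$ for the Auslander-Reiten quiver and $\tau_A$ for the Auslander-Reiten translation. If $A$ is self-injective, then deleting the projective vertices of $\Gamma_A$ leaves the stable quiver $\Gamma^s_A$, which is the Auslander-Reiten quiver of the triangulated category $\smod A$. A component $\cC$ of $\Gamma_A$ is \emph{regular} if it has no projective and no injective vertex, and \emph{generalized standard} if $\rad_A^\infty$ vanishes on it. An \emph{external short path} of $\cC$ is a pair of non-zero maps $X\to Y\to Z$ between indecomposable modules, with $X,Z$ in $\cC$ and $Y$ outside $\cC$.

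The main source of self-injective algebras with well understood module categories is the following construction. Let $\wB$ be the repetitive category of an algebra $B$, with Nakayama automorphism $\nu_{\wB}$. A group $G$ of automorphisms of $\wB$ is \emph{admissible} if it acts freely on the objects with finitely many orbits. The \emph{orbit algebra} $\wB/G$ is then self-injective. Tilted algebras $B$ of Dynkin type give representation-finite algebras $\wB/G$. By the work of Riedtmann and others, they give all non-simple representation-finite self-injective algebras, up to socle deformations in characteristic two (see \cite{BLR}, \cite{SY4}). If $B$ is tilted of Euclidean or wild type $\Delta$ and $G$ is infinite cyclic, then the stable quiver of $\wB/G$ has components $\bZ\Delta$, and these have finitely many orbits \cite{S}, \cite{EKS}.

In the representation-infinite case, the known converses require information on homomorphisms. Skowro\'nski and Yamagata proved that a self-injective algebra with a non-periodic generalized standard component is of the form $\wB/(\psi\nu_{\wB})$, with $B$ tilted and $\psi$ a positive automorphism \cite{SY1}, \cite{SY2}. Later they obtained versions with conditions on the maps between modules of a slice, see \cite{SY5}. Jaworska, Malicki and Skowro\'nski proved that a regular acyclic component without external short paths exists exactly for the algebras $\wB/(\psi\nu^2_{\wB})$ with $\psi$ positive and $B$ given by a regular tilting module \cite[Theorem 1.10]{JMS}. In these results $B$ is found as a quotient algebra of $A$. This is impossible in general, as the exterior algebra on two generators shows: it is a local orbit algebra with $B$ the Kronecker algebra.

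The aim of this paper is to show that the shape of one component is enough.

\begin{theorem}\label{main}
Let $A$ be a self-injective algebra of infinite representation type. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\Gamma_A$ has a component with only finitely many $\tau_A$-orbits.
\item[(ii)] $A$ is isomorphic to an orbit algebra $\wB/G$, where $B$ is a tilted algebra of Euclidean or wild type and $G$ is an admissible infinite cyclic group of automorphisms of $\wB$.
\end{itemize}
\end{theorem}

In contrast with the representation-finite case, no socle deformations occur in any characteristic. The proof has the following consequences.

\begin{corollary}\label{count}
Let $A$ satisfy the conditions of Theorem \ref{main}, let $n$ be the number of simple $A$-modules, and let $m$ be the number of components of $\Gamma^s_A$ with finitely many $\tau_A$-orbits. Then these components are all isomorphic to $\bZ\Delta$ for one quiver $\Delta$, and $m\,|\Delta_0|=2n$.
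\end{corollary}

\begin{corollary}\label{stable}
Let $A$ satisfy the conditions of Theorem \ref{main}. Then every self-injective algebra stably equivalent to $A$ satisfies them too, with the same quiver $\Delta$, and has the same number of simple modules as $A$.
\end{corollary}

For groups of the form $(\psi\nu_{\wB})$ with $\psi$ positive, invariance under stable equivalence is due to Skowro\'nski and Yamagata \cite{SY3}.

\begin{corollary}\label{local}
Let $A$ be a self-injective algebra of infinite representation type.
\begin{itemize}
\item[(i)] If $\Gamma_A^s$ has a component $\bZ\Delta$ with $\Delta$ Euclidean, then $A$ is tame, and even domestic.
\item[(ii)] If $A$ is local, then $\Gamma_A$ has a component with finitely many $\tau_A$-orbits if and only if $\rad^3A=0$.
\end{itemize}
\end{corollary}

The first half of the proof of Theorem \ref{main} is a result on triangulated categories. We call such a category \emph{connected} if it is not a product of two non-zero triangulated subcategories.

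\begin{theorem}\label{tria}
Let $\cT$ be a connected Hom-finite Krull-Schmidt algebraic triangulated $K$-category with a Serre functor $\bS$. Assume that its Auslander-Reiten quiver has a component $\cC\cong\bZ\Delta$, with $\Delta$ a finite acyclic quiver not of Dynkin type, and that
\begin{itemize}
\item[$(*)$] there is no path of positive length in $\cC$ from an object $X$ to $\bS X$.
\end{itemize}
Let $H$ be the hereditary algebra of type $\Delta$. Then $\cT$ is triangle equivalent to $D^b(\md H)$ or to an orbit category $D^b(\md H)/F$, where $F$ is a standard autoequivalence. Condition $(*)$ holds automatically if $\cC[1]\neq\cC$, if $\cT$ is Calabi-Yau, or if $\cT$ is the stable category of a self-injective algebra.
\end{theorem}

The closest earlier results known to us are the theorem of Amiot \cite{Am} on categories with finitely many indecomposable objects, and the theorems of Keller and Reiten \cite{KR} and of Hanihara \cite{Ha}. The latter two assume a Calabi-Yau property and the existence of a suitable cluster tilting object.

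For regular components, the conditions on homomorphisms studied in \cite{SY2} and \cite{JMS} now become numerical.

\begin{theorem}\label{regular}
Let $A$ be a self-injective algebra with $n$ simple modules, and $\cC$ a regular component of $\Gamma_A$ with a finite number $t$ of $\tau_A$-orbits. The following statements hold.
\begin{itemize}
\item[(i)] $A\cong\wB/G$, where $B=\End_H(T')$ for a regular tilting module $T'$ over a hereditary algebra $H$, and $\cC$ is the push-down of the connecting component of $\Gamma_B$.
\item[(ii)] $\cC$ is generalized standard if and only if $t\leqslant n$.
\item[(iii)] $\cC$ has no external short path if and only if $2t\leqslant n$.
\end{itemize}
\end{theorem}

Consider an algebra $\wB/(\psi\nu_{\wB}^2)$ as in \cite[Theorem 1.10]{JMS}. The number $m$ is even if the connecting component of $\Gamma_B$ contains a simple module. At the end of \cite[Section 4]{JMS} it is posed as an open problem whether $m$ is even in the remaining case. The answer is negative.

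\begin{theorem}\label{odd}
There is a tilted algebra $B$, given by a regular tilting module and having no simple module in its connecting component, with the following property. For every $m\geqslant4$ there is a positive automorphism $\psi$ of $\wB$ such that the Auslander-Reiten quiver of $\wB/(\psi\nu^2_{\wB})$ has exactly $m$ components with finitely many orbits.
\end{theorem}

Several ideas are taken from elsewhere. The growth argument in the wild case of Proposition \ref{noreg} is that of Kerner's vanishing lemma \cite{K}. Keller's universal property of orbit categories is used as in \cite{Am} and \cite{KR}. Proposition \ref{tilted} is modelled on the correspondence between configurations and tilting modules in \cite{BLR}, and on its extensions in \cite{CPP} and \cite{IJ}. The passage from stable to module categories adapts an argument of Linckelmann \cite{Lin}.

Section 2 shows that a component $\bZ\Delta$ forces $D^b(\md H)$ to cover the ambient triangulated category, and proves Theorem \ref{tria}. In Section 3 this covering is lifted to module categories, which gives Theorem \ref{main} and its corollaries. Section 4 contains the proofs of Theorems \ref{regular} and \ref{odd}. Our general references are \cite{ARS}, \cite{H} and \cite{SS}.

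\section{Proof of Theorem \ref{tria}}

\noindent Let $\Delta$ be a finite connected acyclic quiver, not of Dynkin type. Let $H$ be the path algebra whose indecomposable projective modules $P_i$, with the irreducible maps between them, form the quiver $\Delta$. Put $\cD=D^b(\md H)$. Serre functors are always denoted by $\bS$, and $\tau=\bS[-1]$. The indecomposable objects of $\cD$ fall into the \emph{layers}
\[\dots,\ \cP_{-1},\ \cR_{-1},\ \cP_0,\ \cR_0,\ \cP_1,\ \cR_1,\ \dots\]
Here $\cP_0\cong\bZ\Delta$ is the component formed by the preprojective modules and the objects $I[-1]$ with $I$ preinjective, $\cR_0$ consists of the regular modules, $\cP_j=\cP_0[j]$ and $\cR_j=\cR_0[j]$. Objects in the layers $\cP_j$ are called \emph{transjective}. We use the following facts from \cite{H} and \cite{SS}.
\begin{itemize}
\item[$\bullet$] There is no non-zero morphism from a layer to an earlier one. A non-zero morphism starting in $\cP_j$ ends in $\cP_j$, $\cR_j$ or $\cP_{j+1}$.
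\item[$\bullet$] If $Z,Z'\in\cP_j$ and $\Hom(Z,Z')\neq0$, there is a path from $Z$ to $Z'$ in $\cP_j$.
\item[$\bullet$] A section of $\cP_j$ is a tilting object, and its endomorphism algebra is the path algebra of the section.
\item[$\bullet$] The components in $\cR_j$ are stable tubes or of the form $\bZ\mathbb{A}_\infty$.
\end{itemize}
We call an object of $D(\Mod H)$ \emph{locally finite} if it is a direct sum of indecomposable objects of $\cD$, finitely many from each layer. A morphism between two such objects has a component in each layer. By the first fact, taking this component is compatible with composition, and the morphism is invertible if all these components are.

In this section $\cT$ is a Hom-finite Krull-Schmidt triangulated $K$-category with a Serre functor, and $\cC\cong\bZ\Delta$ is a component of its Auslander-Reiten quiver. Choose a section $(T_i)$ of $\cC$ of shape $\Delta$. For the arrows of $\Delta$ choose morphisms whose classes form bases of the spaces $\Irr(T_i,T_j)$. This is a representation of $\Delta$ in $\cT$. We call a triangle functor $\pi:\cD\to\cT$ \emph{adapted} if its restriction to the $P_i$ and the arrows between them is isomorphic to this representation. We fix such a functor, and put $T=\bigoplus T_i$ and $\overline{\cC}=\bigcup_j\cC[j]$.

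\begin{lemma}\label{knit}
For each $j$, the functor $\pi$ induces an isomorphism of translation quivers $\cP_j\to\cC[j]$. It sends the Auslander-Reiten triangles of $\cP_j$ to Auslander-Reiten triangles and induces bijections on the spaces $\Irr$.
\end{lemma}

\begin{proof}
We may take $j=0$. Suppose that $\pi$ maps a section $\Sigma$ of $\cP_0$ onto the corresponding section of $\cC$, and that for the arrows of $\Sigma$ we have morphisms representing bases of the spaces $\Irr$, whose images represent bases too. This holds for the section $(P_i)$. Let $Z$ be a source of $\Sigma$. The chosen morphisms starting at $Z$ form a minimal left almost split morphism, and so do their images. Hence $\pi$ sends the Auslander-Reiten triangle starting at $Z$ to an Auslander-Reiten triangle. Its second morphism provides bases for the arrows ending at $\tau^{-1}Z$. So our supposition holds for the section obtained by replacing $Z$ with $\tau^{-1}Z$. The dual argument applies to sinks, and these steps reach every mesh of $\cP_0$.
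\end{proof}

For $Y\in\cT$, the functor $\Hom_{\cT}(\pi(-),Y)$ on $\cD$ is cohomological and has finite dimensional values. By \cite[Lemma 2.14]{CKN} such a functor is represented by an object $\rho Y$ of $D(\Mod H)$:
\[\Hom_{\cT}(\pi Z,Y)\cong\Hom(Z,\rho Y)\qquad(Z\in\cD).\]
The cohomology modules $H^j(\rho Y)=\Hom_{\cT}(T,Y[j])$ are finite dimensional and $H$ is hereditary, so $\rho Y$ is locally finite. By Yoneda's lemma $\rho$ is an additive functor, and it commutes with the shift.

For an indecomposable object $Z$, let $w_Z:\bS^{-1}Z\to Z$ be the morphism whose cone is the middle term of the Auslander-Reiten triangle starting at $Z$. A morphism starting at $Z$ is a split monomorphism if and only if its composition with $w_Z$ is non-zero. Hence the multiplicity $[V:Z]$ of $Z$ as a summand of $V$ is the rank of $\Hom(w_Z,V)$. For transjective $Z$, Lemma \ref{knit} therefore shows that $\pi Z\to Y$ is a split monomorphism exactly when the corresponding morphism $Z\to\rho Y$ is one, and that
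\begin{equation}\label{mult}
[\rho Y:Z]=[Y:\pi Z].
\end{equation}
The essential point is that nothing else occurs in $\rho Y$ for $Y\in\overline{\cC}$.

\begin{proposition}\label{noreg}
If $Y$ lies in $\overline{\cC}$, then all indecomposable summands of $\rho Y$ are transjective.
\end{proposition}

\begin{proof}
For $Y\in\cT$, let $U(Y)$ be the part of $\rho Y$ in the layer $\cR_0$. Thus $U$ is a functor from $\cT$ to regular $H$-modules. Since $\overline{\cC}$ is closed under shifts, it suffices to show that $U$ vanishes on $\overline{\cC}$. For $Z\in\cP_0$ we obtain from \eqref{mult}
\begin{equation}\label{homformula}
\dim\Hom_{\cT}(\pi Z,Y)=\sum_{Z'\in\cP_0\cup\cP_1}[Y:\pi Z']\dim\Hom(Z,Z')+\dim\Hom(Z,U(Y)).
\end{equation}
By Lemma \ref{knit}, neither the left side nor the sum changes when $(Z,Y)$ is replaced by $(\tau Z,\tau Y)$. Hence the last term does not change either, and so
\begin{equation}\label{equiv}
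U(\tau Y)\text{ and }\tau U(Y)\text{ have the same dimension vector.}
\end{equation}
We treat wild and Euclidean quivers separately.

\smallskip
{\bf Case 1.} Let $\Delta$ be wild, and let $\cC'$ be one of the components $\cC[j]$. Consider the $H$-module $M(Y)=\Hom_{\cT}(T,Y)=H^0(\rho Y)$. By \eqref{mult}, for $Y\in\cC'$ it has a preinjective summand only if $Y\cong\pi I$ with $I$ a preinjective module. By Lemma \ref{knit} this does not happen for $Y$ sufficiently far to the right in $\cC'$, and then $U(Y)$ is a submodule of $M(Y)$. Let $g:Y\to E$ be minimal left almost split. The kernel of $M(g)$ is the image of $\Hom_{\cT}(T,w_Y)$, which is zero unless $\bS^{-1}Y$ is a summand of $T$. We can therefore choose a section $\Sigma$ of $\cC'$ such that $U(g)$ is injective for all $Y$ in $\bigcup_{q\geqslant0}\tau^{-q}\Sigma$.

We claim that there is $q_0$ such that $U(f)=0$ for all $f:Y\to\tau^{-q}Y'$ with $Y,Y'\in\Sigma$ and $q\geqslant q_0$. Let $d$ be the largest of the dimensions of the $U(Y)$, $Y\in\Sigma$. The image $W$ of $U(f)$ is a quotient and a submodule of regular modules, so it is regular, and $\dim W\leqslant d$. Since $\tau$ preserves monomorphisms in $\md H$, the module $\tau^qW$ embeds into $\tau^qU(\tau^{-q}Y')$. By \eqref{equiv} we get $\dim\tau^qW\leqslant d$. Now for a non-zero regular module $W$ over a wild hereditary algebra, $\dim\tau^qW$ depends only on the dimension vector of $W$ and tends to infinity with $q$ (see \cite{K}, \cite[Chapter XVIII]{SS}). Only finitely many dimension vectors are possible for $W$, and the claim follows.

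Take $Y\in\Sigma$ and form $Y\to E_1\to\dots\to E_\ell$, where each morphism is the direct sum of the minimal left almost split morphisms of the summands of its source. Then $U$ maps the composition to a monomorphism. For large $\ell$ all summands of $E_\ell$ lie in $\bigcup_{q\geqslant q_0}\tau^{-q}\Sigma$, so $U$ also maps the composition to zero. Hence $U$ vanishes on $\Sigma$, and by \eqref{equiv} on $\cC'$.

\smallskip
{\bf Case 2.} Let $\Delta$ be Euclidean. The regular modules now form an exact abelian subcategory of $\md H$. Let $p$ be a common multiple of the ranks of the tubes, and put $|W|=\sum_{s=0}^{p-1}\dim\tau^sW$ for a regular module $W$. Let $\rk$ be the negative of the defect. It is a $\tau$-invariant linear form on $K_0(H)$, positive on $\cP_0$ and zero on $\cR_0$. For $Y\in\cT$ put $u(Y)=|U(Y)|$, and let $r_j(Y)$ be the value of $\rk$ on the part of $\rho Y[-j]$ in $\cP_0$. By \eqref{mult}, $r_j(Y)$ depends only on the summands of $Y$ in $\cC[j]$, and on $\cC[j]$ the function $r_j$ is positive, additive and $\tau$-invariant.

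The function $u$ is $\tau$-invariant by \eqref{equiv}. It is also additive on each Auslander-Reiten triangle of $\overline{\cC}$. Indeed, for all but finitely many $Z\in\cP_0$, both the left side and the sum in \eqref{homformula} are additive on the given triangle. So is then the last term, and we may take $Z=\tau^qP_i$ with $q$ a large multiple of $p$. The $\tau$-invariant additive functions on $\bZ\Delta$ form a one-dimensional space, so $u$ is a multiple of $r_j$ on $\cC[j]$. Consequently:
\begin{equation}\label{rank}
\text{if }V,V'\in\add\overline{\cC}\text{ and }r_j(V)=r_j(V')\text{ for all }j,\text{ then }u(V)=u(V').
\end{equation}

Suppose that $U(Y)\neq0$ for some $Y\in\overline{\cC}$. Choose a non-zero map $g:P_i\to U(Y)$, and let $f:X=\pi P_i\to Y$ correspond to $P_i\to U(Y)\to\rho Y$. We claim that the component of $\rho f$ in every layer $\cP_j$ is zero. For each $\ell$, the map $g$ factors through the object $E_\ell\in\add\cP_0$ obtained from $P_i$ by $\ell$ steps of left almost split morphisms. So $f$ factors through $\pi E_\ell$. By \eqref{mult}, the summands of $\rho\pi E_\ell$ in $\cP_j$, if there are any, are ends of paths of length $\ell$ starting at a fixed vertex. For large $\ell$ they have no non-zero morphism to the part of $\rho Y$ in $\cP_j$. This proves the claim.

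Complete $f$ to a triangle $X\to Y\to Z\to X[1]$. Fix $j$, and put
\[V(-)=\Hom_{\cT}(\pi(\tau^qH[j]),-)=H^0(\tau^{-q}\rho(-)[-j]).\]
We obtain an exact sequence of $H$-modules
\[V(X)\to V(Y)\to V(Z)\to V(X[1])\to V(Y[1]).\]
For large $q$ each of these five modules is the direct sum of a preprojective module, coming from $\cP_j$, and a regular module, coming from $\cR_j$. By the claim, the images $I$ and $I'$ of the first and the last map lie in the regular summands. So they have no preinjective summands, and their dimensions are bounded independently of $q$. For large $q$, the modules $V(X)$ and $V(X[1])$ have no non-zero maps to preprojective modules of such bounded dimension. Hence $I$ and $I'$ are regular. Applying $\rk$ we conclude that
\[r_j(Z)=r_j(Y)+r_j(X[1])\quad\text{for all }j.\]
We apply \eqref{rank} to $Y\oplus X[1]$ and the largest summand of $Z$ in $\add\overline{\cC}$, and get
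\[u(Z)\geqslant u(Y)+u(X[1]).\]

Now let $j=0$. Then $I\neq0$, because $\tau^{-q}g$ factors through $V(f)$. In the exact sequence $0\to V(Y)/I\to V(Z)\to V(X[1])$, the first term is the direct sum of a preprojective module and the regular module $\tau^{-q}U(Y)/I$. The regular summand of $V(Z)$ is mapped into that of $V(X[1])$. The kernel of this map is regular, so it lies in $\tau^{-q}U(Y)/I$. Therefore
\[u(Z)\leqslant u(Y)-|I|+u(X[1]),\]
a contradiction.
\end{proof}

\begin{lemma}\label{F}
Assume $(*)$, and assume that $\cC[m]=\cC$ for some $m\geqslant1$. Then there is a two-sided tilting complex $X$ over $H$ such that $F=-\Lo_HX$ maps $\cP_0$ to $\cP_m$, and such that $\pi F$ and $\pi$ give isomorphic representations of $\Delta$ in $\cT$.
\end{lemma}

\begin{proof}
Let $Z\to Z'$ be an arrow of $\cP_m$. We show that $\pi$ induces a bijection $\Hom(Z,Z')\to\Hom_{\cT}(\pi Z,\pi Z')$. The morphism $Z'\to\rho\pi Z'$ corresponding to the identity is a split monomorphism. By \eqref{mult} and Proposition \ref{noreg}, the only other summand of $\rho\pi Z'$ which can receive a non-zero morphism from $Z$ is an object $Z''\in\cP_{m+1}$ with $\pi Z''\cong\pi Z'$. If $\Hom(Z,Z'')\neq0$, then $\Hom(Z'',\bS Z)\neq0$, so there is a path from $Z''$ to $\bS Z$ in $\cP_{m+1}$. Together with the arrow $\pi Z\to\pi Z'$, its image gives a path of positive length from $\pi Z$ to $\bS\pi Z$. This contradicts $(*)$.

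Let $(P_i')$ be the section of $\cP_m$ admitting isomorphisms $\theta_i:\pi P_i\to\pi P_i'$. For each arrow $\alpha:P_i\to P_j$ there is now a morphism $\alpha':P'_i\to P'_j$ with $\pi(\alpha')\theta_i=\theta_j\pi(\alpha)$. By Lemma \ref{knit} the $\alpha'$ represent bases of the spaces $\Irr(P_i',P_j')$. So they define an isomorphism from $H$ onto the endomorphism algebra of the tilting object $\bigoplus P_i'$. Representing the $\alpha'$ by chain maps between complexes of projective modules, we obtain the required complex of bimodules.
\end{proof}

An autoequivalence $F$ with $F\cP_0=\cP_m$ maps $\cP_j$ to $\cP_{j+m}$ and $\cR_j$ to $\cR_{j+m}$ for all $j$.

\begin{proposition}\label{cover}
Assume that $\cT$ is connected.
\begin{itemize}
\item[(i)] If the components $\cC[j]$ are pairwise distinct, then $\pi$ is an equivalence.
\item[(ii)] Otherwise let $m\geqslant1$ be minimal with $\cC[m]=\cC$. Let $F$ be a triangle autoequivalence of $\cD$ with $F\cP_0=\cP_m$, and let $\theta:\pi F\to\pi$ be an isomorphism of triangle functors. Then $\pi$ is dense, and $\theta$ induces bijections
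\begin{equation}\label{covering}
\bigoplus_{j\in\bZ}\Hom(Z,F^jZ')\longrightarrow\Hom_{\cT}(\pi Z,\pi Z')\qquad(Z,Z'\in\cD).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $\cT'$ be the thick subcategory generated by $T$. It contains the image of $\pi$, and hence $\bS^{\pm1}T$. So it is stable under $\bS^{\pm1}$, and its left and right perpendicular categories coincide. We denote this category by $\cT''$. It consists of the objects $Y$ with $\rho Y=0$.

(ii) Let $Z'$ be transjective. The isomorphisms $\pi F^jZ'\to\pi Z'$ correspond to split monomorphisms $F^jZ'\to\rho\pi Z'$. By \eqref{mult} and Proposition \ref{noreg}, the $F^jZ'$ are all the indecomposable summands of $\rho\pi Z'$, each occurring once. Hence $\bigoplus_jF^jZ'\to\rho\pi Z'$ is invertible in each layer, and so it is invertible. This is \eqref{covering} for transjective $Z'$. The general case follows by the five lemma.

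Let $Y\in\cT$. From $\theta$ we obtain isomorphisms $F^j\rho Y\to\rho Y$. Let $Z$ be the part of $\rho Y$ in the layers $\cP_l,\cR_l$ with $0\leqslant l<m$, and let $a:\pi Z\to Y$ correspond to the inclusion $\iota:Z\to\rho Y$. On the summand $F^jZ$ of $\rho\pi Z$, the morphism $\rho a$ is $F^j\iota$ followed by the isomorphism $F^j\rho Y\to\rho Y$. So $\rho a$ is invertible in each layer, and the cone $Y''$ of $a$ lies in $\cT''$. It follows that $Y\cong\pi Z\oplus Y''$. Thus $\cT=\cT'\times\cT''$, and connectedness gives $\cT''=0$.

(i) As above, $Z'\to\rho\pi Z'$ is invertible for all $Z'$. So $\pi$ is an equivalence onto $\cT'$. The Serre functor of $\cT'$ is the restriction of $\bS$, so $\pi(w_Z)$ can be taken as $w_{\pi Z}$ for every indecomposable $Z$. Let $Y$ be indecomposable and not in $\cT''$, and let $Z$ be an indecomposable summand of $\rho Y$. The corresponding morphism $\pi Z\to Y$ has non-zero composition with $w_{\pi Z}$, so it is an isomorphism. Again $\cT=\cT'\times\cT''$, and $\cT''=0$.
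\end{proof}

\begin{lemma}\label{star}
Condition $(*)$ holds if $\cC[1]\neq\cC$, if $\cT$ is Calabi-Yau, or if $\cT=\smod A$ for a self-injective algebra $A$.
\end{lemma}

\begin{proof}
Suppose that there is a path of positive length in $\cC$ from $X$ to $\bS X$. Then $\cC[1]=\bS\cC=\cC$, and there are such paths from $X$ to $\bS^sX$ for all $s\geqslant1$. As $\cC$ is acyclic, it suffices to find $s\geqslant1$ and $a\geqslant0$ with $\bS^sX\cong\tau^aX$.

If $\bS\cong[d]$, then $d\neq1$, since $\tau X\not\cong X$, and $\bS^{|d-1|}X\cong\tau^{|d|}X$. If $\cT=\smod A$, then $\bS^2\cong\tau\cN$, where $\cN$ is the Nakayama functor. So $\cN$ acts on $\cC$, and some positive power $\cN^s$ acts as a power of $\tau$. By Auslander's theorem \cite[Chapter VI]{ARS} the modules in $\cC$ have unbounded length, whereas $\cN$ preserves length. So $\cN^s$ acts trivially on $\cC$, and $\bS^{2s}X\cong\tau^sX$.
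\end{proof}

We can now finish the proof of Theorem \ref{tria}. Write $\cT=H^0(\mathcal{A})$ with $\mathcal A$ a pretriangulated dg category. Replacing the chosen irreducible morphisms by cocycles gives a representation of $\Delta$ in $\mathcal A$, and thus a dg $H$-$\mathcal A$-bimodule $L$. The functor $\pi=-\Lo_HL$ is adapted. If the $\cC[j]$ are pairwise distinct, we are done by Proposition \ref{cover}(i).

Otherwise take $m$ minimal, and $X$ and $F$ as in Lemma \ref{F}. Put $L'=X\Lo_HL$. The standard bimodule resolution of the path algebra $H$ gives an exact sequence
\[\Hom_{D(H^{\rm op}\otimes\mathcal A)}(L',L)\to\prod_{i}\Hom_{\cT}(L'_i,L_i)\to\prod_{\alpha:i\to j}\Hom_{\cT}(L'_i,L_j).\]
So the isomorphism of representations from Lemma \ref{F} lifts to a morphism $L'\to L$. It is invertible, being invertible at each vertex. Since $F$ moves the layers by $m\geqslant 1$, the orbit category $\cD/F$ is triangulated by \cite[Theorem 1]{Ke}. By its universal property \cite[Section 9]{Ke}, an isomorphism $X\Lo_HL\cong L$ of bimodules makes $\pi$ factor through a triangle functor $\cD/F\to\cT$. This functor is an equivalence by Proposition \ref{cover}(ii). The last assertion of the theorem is Lemma \ref{star}.

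\section{Proof of Theorem \ref{main}}

\noindent We regard the repetitive category of an algebra $B$ as an algebra $\wB$ with orthogonal idempotents $e_r$, $r\in\bZ$, such that $e_r\wB e_r=B$, $e_r\wB e_{r-1}=DB$, and all other spaces $e_r\wB e_s$ vanish. The automorphism $\nu_{\wB}$ raises the \emph{level} $r$ by one. An automorphism is \emph{positive} if it lowers the level of no object. We identify $B$-modules with $\wB$-modules of level zero. If $B$ has finite global dimension, then by Happel's theorem \cite{H} this identification induces a triangle equivalence
\[D^b(\md B)\longrightarrow D^b(\md\wB)/K^b(\operatorname{proj}\wB)=\smod\wB,\]
under which $\nu_{\wB}$ acts on objects as $\tau[2]$.

We need some facts on bimodules. Let $\Lambda$ be an algebra of finite global dimension, and let $R$ be a self-injective algebra or a repetitive category. Then $\Lambda^{\rm op}\otimes R$ is Gorenstein. A finite dimensional $\Lambda$-$R$-bimodule has finite projective dimension if and only if it is $R$-projective. It is Gorenstein projective (injective) if and only if it is $\Lambda$-projective (injective). Hence \cite{AB} and \cite{Bu} give the following.
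\begin{itemize}
\item[(a)] Every bimodule $J$ lies in an exact sequence $0\to J\to M\to N\to0$ with $M$ $R$-projective and $N$ $\Lambda$-projective. Moreover, $\Ext^1(N,M)=0$ for all such bimodules $N$ and $M$.
\item[(b)] Every bimodule $N$ lies in an exact sequence $0\to J\to M\to N\to0$ with $M$ $R$-projective and $J$ $\Lambda$-injective. Moreover, $\Ext^1(M,J)=0$ for all such bimodules $M$ and $J$.
\item[(c)] Let $\cM(\Lambda,R)$ be the bounded derived category of bimodules modulo the complexes which are perfect over $R$. Then $\cM(\Lambda,R)$ is equivalent to the stable category of $\Lambda$-projective bimodules.
\end{itemize}
An object $N$ of $\cM(\Lambda,R)$ defines a triangle functor $-\Lo_\Lambda N:D^b(\md\Lambda)\to\smod R$. Two-sided tilting complexes induce equivalences between the categories $\cM(\Lambda,R)$, compatible with these functors.

\begin{lemma}\label{lift}
Every representation of $\Delta$ in $\smod R$ comes from an object of $\cM(H,R)$, which is unique up to isomorphism.
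\end{lemma}

\begin{proof}
Representing the arrows by homomorphisms of modules gives a bimodule. For uniqueness, let $N$ and $N'$ be $H$-projective bimodules, and let $f_i:N_i\to N'_i$ represent an isomorphism of the associated representations in $\smod R$. For each vertex $j$, the map $\bigoplus_{\alpha:i\to j}N_i\to N_j$ is injective. The two maps $\bigoplus_{\alpha:i\to j}N_i\to N_j'$ obtained from the $f_i$ and from $f_j$ differ by a map factoring through a projective-injective module. Extending it to $N_j$, we can correct $f_j$ so that they agree. Proceeding along the acyclic quiver $\Delta$, we obtain a homomorphism of bimodules whose cone is perfect over $R$.
\end{proof}

Let $B$ have finite global dimension. We call a $\wB$-$R$-bimodule $M=\bigoplus_rM_r$, with $M_r=e_rM$ finite dimensional, \emph{biprojective} if it is projective on both sides. Then $-\otimes_{\wB}M:\md\wB\to\md R$ is exact and preserves projective modules. Giving such a bimodule amounts to giving exact sequences of $B$-$R$-bimodules
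\begin{equation}\label{seq}
0\to DB\otimes_BN_{r-1}\to M_r\to N_r\to0\qquad(r\in\bZ),
\end{equation}
with all $N_r$ $B$-projective and all $M_r$ $R$-projective. The action of $DB$ is the composition $DB\otimes_BM_{r-1}\to DB\otimes_BN_{r-1}\to M_r$. We write $N(M)=N_0$. On $B$-modules, $-\otimes_{\wB}M$ is $-\otimes_BN(M)$. So under Happel's equivalence it induces the functor $-\Lo_BN(M)$.

\begin{lemma}\label{extend}
\begin{itemize}
\item[(i)] Every object of $\cM(B,R)$ is isomorphic to $N(M)$ for a biprojective bimodule $M$ such that $S\otimes_{\wB}M$ has no non-zero projective summand for any simple $\wB$-module $S$.
\item[(ii)] If $M$ and $M'$ are biprojective, then every homomorphism $N(M)\to N(M')$ is induced by a homomorphism $M\to M'$.
\end{itemize}
\end{lemma}

\begin{proof}
The functor $DB\otimes_B-$ is an equivalence from $B$-projective to $B$-injective bimodules.

(i) Represent the given object by a $B$-projective bimodule $N_0$. Construct the sequences \eqref{seq} inductively, by (a) for $r>0$ and by (b) for $r\leqslant0$. The resulting bimodule is a module over the locally bounded self-injective category $\wB^{\rm op}\otimes R$. So it is the direct sum of a projective bimodule and a bimodule $M$ without non-zero projective submodules. Discarding the first summand changes $N_0$ only by a projective bimodule. The bimodule $M$ is annihilated by the socle, that is, $\soc(\wB)\,M\soc(R)=0$. Every simple module $S$ is isomorphic to $e\soc(\wB)$ for a primitive idempotent $e$. Since $M$ is left projective, $S\otimes_{\wB}M\cong e\soc(\wB)M$. This module is annihilated by $\soc(R)$, so it has no non-zero projective summand.

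(ii) Given $N_{r-1}\to N'_{r-1}$, the induced map $DB\otimes_BN_{r-1}\to M'_r$ extends to $M_r$ by (a), and yields $N_r\to N'_r$. Given $N_r\to N_r'$, the induced map $M_r\to N'_r$ lifts to $M'_r$ by (b). Its restriction to $DB\otimes_BN_{r-1}$ comes from a unique map $N_{r-1}\to N'_{r-1}$. Starting at $r=0$ we obtain compatible morphisms of all the sequences \eqref{seq}.
\end{proof}

From now on $A$ is a representation-infinite self-injective algebra, and $\cC$ is a component of $\Gamma_A^s$ with finitely many $\tau_A$-orbits.

\begin{proposition}\label{setup}
We have $\cC\cong\bZ\Delta$, with $\Delta$ finite, acyclic and not of Dynkin type. There are an integer $m\geqslant1$, an object $N\in\cM(H,A)$ and a two-sided tilting complex $X$ over $H$ with $X\Lo_HN\cong N$, such that Proposition \ref{cover}(ii) applies to $\cT=\smod A$, $\pi=-\Lo_HN$ and $F=-\Lo_HX$.
\end{proposition}

\begin{proof}
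By Auslander's theorem $\cC$ is infinite. Hence it has no periodic vertex, since otherwise all its vertices would be periodic. By \cite{Z} and \cite{L}, $\cC\cong\bZ\Delta$ with $\Delta$ acyclic, and $\Delta$ is finite. The length is a positive function on $\cC$ which is additive on all but finitely many meshes. No such function exists if $\Delta$ is of Dynkin type.

The category $\smod A$ is connected. Indeed, simple modules lying in different factors have no extensions, so all simple modules lie in one factor, and they generate $\smod A$. Lemma \ref{lift} provides $N$ such that $\pi$ is adapted. Every non-zero object of $\smod A$ has a non-zero morphism to one of the finitely many simple modules. No finite set of objects of $\cD$ has this property, so $\pi$ is not an equivalence. By Proposition \ref{cover}(i) there is a minimal $m\geqslant1$ with $\cC[m]=\cC$. Lemmas \ref{star} and \ref{F} provide $X$, and Lemma \ref{lift} gives $X\Lo_HN\cong N$.
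\end{proof}

By \eqref{covering} we have $\rho\pi Z\cong\bigoplus_jF^jZ$. So $\pi$ induces a bijection from the $F$-orbits of indecomposable objects of $\cD$ to the indecomposable objects of $\smod A$. Let $\cS$ be the set of indecomposable objects $Z$ of $\cD$, up to isomorphism, for which $\pi Z$ is a simple module. Put $\nu=\tau[2]=\bS[1]$. Let $\cF$ consist of the indecomposable $H$-modules and the objects $Z[-1]$ with $Z$ a non-projective indecomposable $H$-module.

\begin{proposition}\label{tilted}
There is a tilting $H$-module $T'$ with the following property. For $B=\End_H(T')$ and $Q=\bS^{-1}T'$, the equivalence $\mathbf{R}\!\Hom(Q,-):\cD\to D^b(\md B)\simeq\smod\wB$ maps $\cS$ onto the set of simple $\wB$-modules, and $\cS\cap\cF$ onto the set of simple $B$-modules.
\end{proposition}

\begin{proof}
We first establish three properties of $\cS$.

(1) \emph{For $S,S'\in\cS$, the space $\Hom(S,S')$ is $K$ if $S=S'$ and zero otherwise.} This follows from \eqref{covering} and the same property of the simple objects of $\smod A$.

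(2) \emph{We have $\nu\cS=\cS$.} By \eqref{covering} and Serre duality, $\rho(\bS\pi Z)\cong\bigoplus_jF^j\bS Z$. As $\pi$ is dense, $\bS\pi Z\cong\pi\bS Z$. On $\smod A$ the functor $\bS[1]$ is the Nakayama functor, which permutes the simple modules.

(3) \emph{Every object $Z$ of $\cD$ lies in the extension closure of $\cS$.} Represent $\pi Z$ by a module $Y$ without projective summands, and use induction on its length. If $Y\neq0$, then \eqref{covering} gives a triangle $Z'\to Z\to S\to Z'[1]$ with $S\in\cS$, such that $\pi Z\to\pi S$ is non-zero. This morphism is represented by an epimorphism from $Y$ onto a simple module. Its kernel represents $\pi Z'$ and is shorter than $Y$.

Let $\mathcal U$ be the set of indecomposable objects in $\bigcup_{j\geqslant1}(\md H)[j]$. Then $\nu^{-1}\mathcal U$ is the disjoint union of $\cF$ and $\mathcal U$. So $\cF$ is a fundamental domain for $\nu$, and by (2) the set $\cS$ is the disjoint union of the sets $\cS_r=\nu^r\cS_0$, where $\cS_0=\cS\cap\cF$. The set $\cS_0$ is finite, because $\cS$ has finitely many $F$-orbits and $\cF$ meets only finitely many layers. For $S,S'\in\cS_0$, properties (1) and (2) give
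\[\Hom(S,S'[-1])\cong D\Hom(S',\nu S)=0,\]
and $\Hom(S,S'[j])=0$ for $j\leqslant-2$ by the definition of $\cF$.

Next, $\Hom(S,S'[1])=0$ for $S\in\cS_r$, $S'\in\cS_s$ and $r<s$. Indeed, we may assume that $r\leqslant0<s$. Then $S'\in\mathcal U$ and $S\notin\mathcal U$, and $H$ is hereditary. Let $\cX_-$, $\cX_0$ and $\cX_+$ be the extension closures of $\bigcup_{r<0}\cS_r$, $\cS_0$ and $\bigcup_{r>0}\cS_r$. The vanishing just shown allows us to reorder the filtration of $H$ given by (3). We obtain triangles
\[Z\to H\to X_+\to Z[1],\qquad X_-\to Z\to X_0\to X_-[1],\]
with $X_\pm\in\cX_\pm$ and $X_0\in\cX_0$. Since $\Hom(H,\mathcal U)=0$, the morphism $Z\to H$ is a split epimorphism. The objects of $\cS_r$ with $r<0$ are of the form $P_i[-1]$ or lie in $(\md H)[j]$ with $j\leqslant-2$. Hence $\Hom(X_-,H)=0$, and $Z\to H$ factors through $X_0$. So $H$ is a direct summand of $X_0$.

We have shown that $\cS_0$ consists of pairwise orthogonal bricks without negative extensions and generates $\cD$. In other words, it is a simple-minded collection. By \cite[Theorem 6.1]{KY} there is a silting object $Q=\bigoplus_{S\in\cS_0}Q_S$ such that, for $S'\in\cS_0$, the space $\Hom(Q_S,S'[j])$ is $K$ if $S=S'$ and $j=0$, and zero otherwise. Since $H$ is a summand of $X_0$, for $j\neq0$ we get
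\[\Hom(H[j],\bS Q)\cong D\Hom(Q,H[j])=0.\]
Thus the silting object $T'=\bS Q$ is an $H$-module, and hence a tilting module. So $Q$ is a tilting object with endomorphism algebra $B$, and $\mathbf{R}\!\Hom(Q,-)$ maps $\cS_0$ onto the simple $B$-modules. It maps $\cS_r=\nu^r\cS_0$ onto the simple $\wB$-modules of level $r$.
\end{proof}

We are ready to prove that (i) implies (ii) in Theorem \ref{main}. Identify $\cD$, $D^b(\md B)$ and $\smod\wB$ as in Proposition \ref{tilted}. Transport $N$ and $X$ along a two-sided tilting complex. From now on $N$ is an object of $\cM(B,A)$ defining $\pi$, and $X$ is a two-sided tilting complex over $B$ defining $F$, with $X\Lo_BN\cong N$.

Apply Lemma \ref{extend}(i) to $N$, and also to $X$ regarded as an object of $\cM(B,\wB)$. We obtain biprojective bimodules $M$ and $L$, and exact functors
\[\Psi=-\otimes_{\wB}M:\md\wB\to\md A,\qquad\Phi=-\otimes_{\wB}L:\md\wB\to\md\wB,\]
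which induce $\pi$ and $F$. For a simple module $S$, the modules $\Psi S$ and $\Phi S$ are stably isomorphic to simple modules and have no projective summands. So they are simple.

The bimodule $L\otimes_{\wB}M$ is biprojective, and in $\cM(B,A)$ we have
\[N(L\otimes_{\wB}M)=N(L)\otimes_{\wB}M\cong X\otimes_{\wB}M=X\otimes_BN(M)\cong N(M).\]
By (c), this isomorphism is represented by a homomorphism of bimodules. By Lemma \ref{extend}(ii) it extends to a natural transformation $\eta:\Psi\Phi\to\Psi$. The induced morphism of triangle functors $\pi F\to\pi$ is invertible on $B$, and hence everywhere. In particular, for simple $S$, the map $\eta_S$ is a non-zero map between simple modules. By exactness, $\eta$ is an isomorphism.

The functor $\Phi$ induces bijections on $\Ext^1$, since $F$ is an equivalence. It induces bijections on the homomorphisms between simple modules, since it permutes these modules. By induction on length and the five lemma, $\Phi$ is fully faithful. It preserves projective modules, so it permutes the indecomposable ones as it permutes their tops. Hence, up to isomorphism, $\Phi$ is induced by an automorphism $\varphi$ of $\wB$. As $F$ acts freely on $\cS$ with finitely many orbits, $G=(\varphi)$ is an admissible infinite cyclic group.

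Finally, $\eta$ gives maps
\[\bigoplus_{j\in\bZ}\Ext^i_{\wB}(Y,\Phi^jY')\longrightarrow\Ext^i_A(\Psi Y,\Psi Y'),\]
compatible with long exact sequences in both variables. For $i=1$ they are bijective by Proposition \ref{cover}(ii). For $i=0$ they are bijective if $Y$ and $Y'$ are simple, because $\Psi$ induces a bijection from the $G$-orbits of simple $\wB$-modules to the simple $A$-modules. By the five lemma they are bijective for $i=0$ and all $Y,Y'$. Let $P$ be the direct sum of representatives of the $G$-orbits of indecomposable projective $\wB$-modules. Then $\Psi P$ is projective, and $\Hom_A(\Psi P,S)=K$ for each simple $A$-module $S$. So $\Psi P\cong A$, and we obtain isomorphisms of algebras
\[A\cong\End_A(\Psi P)\cong\bigoplus_{j\in\bZ}\Hom_{\wB}(P,\Phi^jP)=\wB/G.\]
This proves (ii), and shows that $\Psi$ is the push-down functor of the Galois covering $\wB\to\wB/G$.

Conversely, let $A=\wB/G$ be as in (ii). Then $\smod\wB\simeq\cD$, and by \cite[Theorem 3.6]{Ga} the push-down functor maps $\cP_0$ onto a component of $\Gamma^s_A$. This component has finitely many orbits. Theorem \ref{main} is proved.

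\begin{proof}[Proof of Corollary \ref{count}]
The push-down functor $\Psi$ is dense, so $\Gamma_A^s=\Gamma^s_{\wB}/G$ by \cite[Theorem 3.6]{Ga}. The group $G$ acts freely on the set of layers, and the components in the $\cR_j$ have infinitely many orbits. So the components of $\Gamma^s_A$ with finitely many orbits are the $m$ components $\cC[j]$, $0\leqslant j<m$. Let $s_j$ be the number of objects of $\cS$ in $\cP_j\cup\cR_j$. Since $F$ and $\nu$ preserve $\cS$, we have $s_{j+m}=s_j=s_{j+2}$. Counting $F$-orbits gives $n=s_0+\dots+s_{m-1}$, and counting $\nu$-orbits gives $|\Delta_0|=s_0+s_1$. Therefore $2n=s_0+\dots+s_{2m-1}=m|\Delta_0|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
A stable equivalence between self-injective algebras of Loewy length at least three induces an isomorphism of their stable Auslander-Reiten quivers \cite[Chapter X]{ARS}. So it preserves condition (i) of Theorem \ref{main}, the quiver $\bZ\Delta$ and the number $m$. Now apply Corollary \ref{count}.
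\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
In (i), the algebra $B$ is tilted of Euclidean type, and $\wB/G$ is domestic by \cite{S}. In (ii), if such a component exists, then $|\Delta_0|=2$ by Corollary \ref{count}. So $B$ is a generalized Kronecker algebra, and $\rad^3\wB=0$. Conversely, let $\rad^3A=0$, and let $S$ be the simple module. The almost split sequence starting at $\rad A$ has middle term $A\oplus\rad A/\soc A$, and the second summand is semisimple. Hence the modules $\Omega^jS$, $j\in\bZ$, form a stable component with at most two orbits.
\end{proof}

\section{Proofs of Theorems \ref{regular} and \ref{odd}}

\noindent We keep the notation of Section 3. We shall use \cite[Proposition 4.1]{JMS}, which says the following. Let $B$ be given by a regular tilting module, let $\psi$ be a positive automorphism of $\wB$, and let $A=\wB/(\psi\nu_{\wB})$. Then the connecting component of $\Gamma_B$ is a generalized standard component of $\Gamma_A$. It has no external short path if and only if $\psi\nu_{\wB}^{-1}$ is positive.

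\begin{proof}[Proof of Theorem \ref{regular}]
Since $\cC$ is regular, $A$ is representation-infinite, and no projective $\wB$-module is attached to $\cP_0$. So dimension vectors of $\wB$-modules are additive on $\cP_0$. The section $(P_i)$ of $\cP_0$ consists of the $B$-modules
\[\Hom(Q,P_i)=\Hom_H(T',\bS P_i),\]
where the $\bS P_i$ are the indecomposable injective $H$-modules. An additive function vanishing on a section vanishes everywhere. So all modules in $\cP_0$ are $B$-modules. Therefore $\cP_0$ is a regular component of $\Gamma_B$, and it is the connecting component determined by $T'$. By Ringel's theorem \cite{R}, a connecting component is regular only if the tilting module is regular. This proves (i).

By Corollary \ref{count} we have $m=2n/t$. So we have to show that $\cC$ is generalized standard exactly for $m\geqslant2$, and has no external short path exactly for $m\geqslant4$. A simple module in $\cP_1$ would have its syzygy, the radical of a projective module, in $\cP_0$. Hence $\cS$ does not meet $\cP_j$ for odd $j$. By the definition of $\cF$, the simple modules of level $r$ are thus the objects of $\cS$ in
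\begin{equation}\label{levels}
\cR_{2r-1}\cup\cP_{2r}\cup\cR_{2r}.
\end{equation}

Let $m=1$. There are non-zero homomorphisms from $\cP_0$ to $\cP_1$. They lie in the infinite radical, and both components are pushed down to $\cC$. So $\cC$ is not generalized standard. Further, the $B$-module $\Hom_H(T',DH)$ is sincere, and every $G$-orbit in $\cS$ meets level zero. So its push-down is a sincere module in $\add\cC$. Every indecomposable projective-injective $A$-module is then the middle term of an external short path of $\cC$.

Let $m\geqslant2$. The automorphism $\varphi\nu_{\wB}^{-s}$ moves the layers by $m-2s$. By \eqref{levels} it is positive if $m\geqslant2s$. In particular $\varphi\nu_{\wB}^{-1}$ is positive, and the quoted proposition applies. It remains to see that $\varphi\nu^{-2}_{\wB}$ is not positive for $m=2,3$. For $m=2$ it lowers all levels. For $m=3$, the set $\cS$ meets no layer $\cP_j$ and meets every layer $\cR_j$, since it is invariant under $F$ and $\nu$. The simple modules in $\cR_{-1}$ have level $0$, and they are moved to $\cR_{-2}$, where the level is $-1$.
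\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Consider the quiver with vertices $1,2,3$ and two arrows $a_{ij},b_{ij}$ from $i$ to $j$ for all $i\neq j$. Let $A_0$ be its path algebra modulo the following relations: the paths $a_{ij}a_{ji}$ and $b_{ij}b_{ji}$ starting at the same vertex are all equal, and the other paths of length two are zero. Then $A_0$ is symmetric. The projective cover of the simple module $S_i$ has top and socle $S_i$, and heart $\bigoplus_{j\neq i}S_j^2$.

The almost split sequences containing the projective modules, and their shifts, show that the neighbours of $\Omega^rS_i$ in $\Gamma^s_{A_0}$ are the modules $\Omega^{r\pm1}S_j$ with $j\neq i$. So the modules $\Omega^rS_i$ form a single component $\cC_0$. It is stable under $\Omega$ and has at most six orbits. For $r\geqslant0$, if the top and the radical of $\Omega^rS_i$ have dimensions $(x,y)$, then those of $\Omega^{r+1}S_i$ have dimensions $(4x-y,x)$. Together with duality, this shows that $\Omega^{\pm r}S_i$ has length $1,5,19,71,\dots$ for $r=0,1,2,3,\dots$. The modules of length $5$ in $\cC_0$ are sincere.

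We now mutate the simple-minded collection $\{S_1,S_2,S_3\}$ in $D^b(\md A_0)$. Recall from \cite[Section 7]{KY} the mutation at a member $S$ with $\Hom(S,S[1])=0$. It replaces $S$ by $S[1]$, and each other member $S'$ by the cone of the minimal left $\add S$-approximation of $S'[-1]$. The result is again a simple-minded collection. Mutation at $S_1$ gives $\{S_1[1],Y_2,Y_3\}$, where $Y_j$ is the module of length $3$ with top $S_j$ and socle $S_1^2$. Neither $\Omega Y_2$ nor $\Omega Y_3$ has $S_1$ as a composition factor. Hence
\[\Ext^1_{A_0}(Y_2,Y_2)=0=\Ext^1_{A_0}(Y_3,Y_2).\]
Since $\Hom_{A_0}(S_1,Y_2)=K^2$, mutation at $Y_2$ gives $\{Y_1,Y_2[1],Y_3\}$, where $Y_1=Y_2^2/S_1$. The module $Y_1$ has length $5$ and is not sincere. So none of $Y_1,Y_2,Y_3$ lies in $\cC_0$.

By Rickard's theorem \cite[Theorem 5.1]{Ri}, a simple-minded collection over a symmetric algebra is the image of the simple modules under a derived equivalence from another symmetric algebra. We thus obtain a symmetric algebra $A$ with three simple modules and a triangle equivalence $\smod A\to\smod A_0$ sending them to $Y_1$, $\Omega^{-1}Y_2$ and $Y_3$. Let $\cC$ be the component of $\Gamma^s_A$ corresponding to $\cC_0$. It is stable under $\Omega$ and contains no simple module. So it contains no radical of a projective module, and it is a regular component of $\Gamma_A$.

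By Section 3 and Theorem \ref{regular}(i), $A\cong\wB/(\varphi)$, where $B$ is given by a regular tilting module and $\varphi$ maps $\cP_0$ to $\cP_1$. No layer $\cP_j$ contains a simple module, and $|\Delta_0|=6$ by Corollary \ref{count}. For $m\geqslant4$, the automorphism $\psi=\varphi^m\nu_{\wB}^{-2}$ is positive by \eqref{levels}. The algebra $\wB/(\psi\nu_{\wB}^2)=\wB/(\varphi^m)$ has $3m$ simple modules, and the push-down of $\cP_0$ is a component with six orbits. By Corollary \ref{count} its Auslander-Reiten quiver has exactly $m$ components with finitely many orbits.
\end{proof}

We close with two comments on the hypotheses. First, the field $K$ in Theorem \ref{main} cannot be replaced by an arbitrary commutative artin ring. For a prime $p$, the local ring $\bZ[x]/(p^2,x^2)$ is self-injective and representation-infinite, with radical cube zero. The syzygies and cosyzygies of its simple module form a stable component with two orbits. This ring is not annihilated by $p$, whereas every orbit algebra of a tilted $\bZ/p^2$-algebra is, because the centre of a tilted algebra is a field. Second, we do not know whether condition $(*)$ can be dropped from Theorem \ref{tria}. It is used only in Lemma \ref{F}.

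\begin{thebibliography}{99}

\bibitem{Am} C. Amiot, On the structure of triangulated categories with finitely many indecomposables, Bull. Soc. Math. France 135 (2007), 435--474.

\bibitem{AB} M. Auslander and R.-O. Buchweitz, The homological theory of maximal Cohen-Macaulay approximations, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge Univ. Press, 1995.

\bibitem{BLR} O. Bretscher, C. L\"aser and C. Riedtmann, Selfinjective and simply connected algebras, Manuscripta Math. 36 (1981), 253--307.

\bibitem{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay Modules and Tate Cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{CKN} J. D. Christensen, B. Keller and A. Neeman, Failure of Brown representability in derived categories, Topology 40 (2001), 1339--1361.

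\bibitem{CPP} R. Coelho Sim\~oes, D. Pauksztello and D. Ploog, Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions, Compos. Math. 158 (2022), 211--243.

\bibitem{EKS} K. Erdmann, O. Kerner and A. Skowro\'nski, Self-injective algebras of wild tilted type, J. Pure Appl. Algebra 149 (2000), 127--176.

\bibitem{Ga} P. Gabriel, The universal cover of a representation-finite algebra, in: Lecture Notes in Math. 903, Springer, 1981, 68--105.

\bibitem{Ha} N. Hanihara, Morita theorem for hereditary Calabi-Yau categories, Adv. Math. 395 (2022), 108092.

\bibitem{H} D. Happel, \emph{Triangulated Categories in the Representation Theory of Finite Dimensional Algebras}, Cambridge Univ. Press, 1988.

\bibitem{IJ} O. Iyama and H. Jin, Positive Fuss-Catalan numbers and simple-minded systems in negative Calabi-Yau categories, Int. Math. Res. Not. (2023).

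\bibitem{JMS} A. Jaworska, P. Malicki and A. Skowro\'nski, On Auslander-Reiten components of algebras without external short paths, arXiv:1112.0852.

\bibitem{Ke} B. Keller, On triangulated orbit categories, Doc. Math. 10 (2005), 551--581.

\bibitem{KR} B. Keller and I. Reiten, Acyclic Calabi-Yau categories, Compos. Math. 144 (2008), 1332--1348.

\bibitem{K} O. Kerner, Tilting wild algebras, J. London Math. Soc. 39 (1989), 29--47.

\bibitem{KY} S. Koenig and D. Yang, Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras, Doc. Math. 19 (2014), 403--438.

\bibitem{Lin} M. Linckelmann, Stable equivalences of Morita type for self-injective algebras and $p$-groups, Math. Z. 223 (1996), 87--100.

\bibitem{L} S. Liu, Semi-stable components of an Auslander-Reiten quiver, J. London Math. Soc. 47 (1993), 405--416.

\bibitem{Ri} J. Rickard, Equivalences of derived categories for symmetric algebras, J. Algebra 257 (2002), 460--481.

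\bibitem{R} C. M. Ringel, The regular components of the Auslander-Reiten quiver of a tilted algebra, Chinese Ann. Math. Ser. B 9 (1988), 1--18.

\bibitem{SS} D. Simson and A. Skowro\'nski, \emph{Elements of the Representation Theory of Associative Algebras}, Vols. 2 and 3, Cambridge Univ. Press, 2007.

\bibitem{S} A. Skowro\'nski, Selfinjective algebras of polynomial growth, Math. Ann. 285 (1989), 177--199.

\bibitem{SY1} A. Skowro\'nski and K. Yamagata, Socle deformations of self-injective algebras, Proc. London Math. Soc. 72 (1996), 545--566.

\bibitem{SY3} A. Skowro\'nski and K. Yamagata, Stable equivalence of selfinjective algebras of tilted type, Arch. Math. 70 (1998), 341--350.

\bibitem{SY2} A. Skowro\'nski and K. Yamagata, Galois coverings of selfinjective algebras by repetitive algebras, Trans. Amer. Math. Soc. 351 (1999), 715--734.

\bibitem{SY4} A. Skowro\'nski and K. Yamagata, Selfinjective algebras of quasitilted type, in: \emph{Trends in Representation Theory of Algebras and Related Topics}, Eur. Math. Soc., 2008, 639--708.

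\bibitem{SY5} A. Skowro\'nski and K. Yamagata, Selfinjective algebras with hereditary stable slice, J. Algebra 530 (2019), 146--162.

\bibitem{Z} Y. Zhang, The structure of stable components, Canad. J. Math. 43 (1991), 652--672.

\end{thebibliography}

\end{document}
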